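\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\let\epsilon=\varepsilon
\newcommand{\E}{\mathbf{E}}
\newcommand{\MI}{\mathbf{I}}
\newcommand{\Ent}{\mathbf{H}}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\nxt}{next}

\begin{document}

\title{On Receiver Storage in Stateless Broadcast Encryption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study the problem of broadcasting a key to $n$ stateless
  receivers, $r$ of which are revoked, using only hashing. The layered
  subset difference scheme of Halevy and Shamir (2002) sends $O(r)$
  ciphertexts, decrypts in logarithmic time, and stores
  $O(\lg^{1+\epsilon} n)$ keys per receiver. It has remained open
  whether $O(\lg n)$ keys suffice. We prove that they do not, for every
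  subset-cover scheme whose keys are built from hashing and linear
  algebra. More precisely, let $k$ be a positive non-integer constant.
  With polylogarithmic decryption time and broadcasts of expected length
  $kr+O(1)$, the optimal number of keys is
  $(\lg n)^{1+1/\lceil k\rceil \pm o(1)}$. We also show that with
  $O(\lg n)$ keys and $O(r)$ ciphertexts, decryption time
  $2^{(\lg n)^{\epsilon}}$ is necessary for some $\epsilon>0$ and
  achievable for every $\epsilon>0$.

  The lower bound classifies keys by the size of the smallest random
  coalition that can compute them. We show that small storage forces a
  broadcast to spend about $r$ ciphertexts in each of several disjoint
  ranges of coalition sizes. The argument allows correlated keys,
  hashes of many inputs, and arbitrary coding of the session key. To
  our knowledge, it gives the first superlogarithmic storage bound for
  schemes with pseudorandom key derivation.
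\end{abstract}

\section{Introduction}

A center wants to send a session key to $n$ receivers, except for a set
$R$ of $r$ revoked ones, who may pool everything they know. Each
receiver obtains its secret keys once and never updates them. The set
$R$ is arbitrary, and may change from one broadcast to the next. A
solution has three costs: the length of a broadcast, the number of keys
stored by a receiver, and the time a receiver needs to decrypt.

We work in the subset-cover framework of Naor, Naor and Lotspiech
\cite{nnl}. The system has a supply of long-lived keys, each of which
can be derived by some of the receivers. A broadcast encrypts the
session key under long-lived keys that the revoked coalition cannot
compute, chosen so that everybody else can derive one of them. We let
the long-lived keys be produced by any sequence of linear operations and
calls to a hash function. This is the Linicrypt model of Carmer and
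Rosulek \cite{linicrypt}. Lengths and storage are measured in keys, and
time in hash calls. Section~\ref{sec:model} has the definitions.

Broadcast encryption was formalized by Fiat and Naor \cite{fiatnaor}. In
CRYPTO'01, Naor et al.~\cite{nnl} gave two schemes for an unbounded
number of revocations. The complete subtree scheme stores $O(\lg n)$
keys and has length $O(r\lg\frac nr)$. The subset difference scheme,
later adopted in the AACS standard, has length $2r-1$ and time
$O(\lg n)$, but stores $O(\lg^2 n)$ keys. A year later, Halevy and
Shamir \cite{lsd} lowered this to $O(\lg^{1+\epsilon} n)$ keys, with
length $O(r/\epsilon)$ and the same time. Goodrich, Sun and Tamassia
\cite{gst} reached $O(\lg n)$ keys and length $O(r)$, at the price of
time $n^{\epsilon}$; see \cite{ai,hll} for related tradeoffs. So any two
of the goals ``length $O(r)$'', ``$O(\lg n)$ keys'' and
``polylogarithmic time'' can be met. Pairings give all three, and more
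\cite{bgw}. The question left by this line of work is whether hashing
can do the same.

Known lower bounds do not decide this. Those of Luby and Staddon
\cite{lubystaddon} and of Naor et al.~\cite{nnl} apply when receivers
store every key that they use, and the subset difference scheme gets
around them by deriving keys. Austrin and Kreitz \cite{austrin} allow
each key to be derived from one predecessor. They bound the length, and
their bounds are consistent with length $O(r)$ and logarithmic storage.
Freitag, Katz and Klein \cite{fkk} prove storage bounds in the same
model, but for the harder problem in which every receiver can also send.

We show that the three goals are incompatible, and we determine the
exponent of $\lg n$ in the optimal storage. In particular, the
$\epsilon$ in the bound of Halevy and Shamir cannot be removed.

The proof has two main ingredients. The first is a division of the keys
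into \emph{scales}, according to how many random receivers it takes to
compute them. Suppose a typical receiver stores $\sigma$ keys per scale.
A broadcast that revokes $r$ random receivers can only use keys from the
scale of $r$ onward. We show that the keys in the next $D$ scales are
too few to tell the revoked receivers from certain look-alikes. The
broadcast must therefore spend about $r$ further ciphertexts at a
distance between $D$ and $O(\sigma D)$ scales. These windows grow by a
factor of $O(\sigma)$ each time, so small storage means many windows.
The summation over scales resembles the lower bounds for
superconcentrators of bounded depth \cite{ddpw}. The look-alikes are
drawn from a posterior distribution, a device that we borrow from the
information-theoretic proofs \cite{rao,tao} of the improved sunflower
lemma \cite{alwz}.

The second ingredient lets us speak of the keys ``stored at a scale'' at
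all. A receiver may hold linear combinations of keys from unrelated
scales, or one key masked by the hash of another. We handle this by
Gaussian elimination in the order in which the center created the keys.
Any key that a receiver derives can then be traced to one of its stored
dimensions, along a short trail that does not depend on the receiver.

\subsection{Superlogarithmic Storage}

Let $T$ be the decryption time, and write $L=\lg n/\lg T$ throughout. A
system has \emph{overhead} $k$ if every nonempty set $R$ can be revoked
with length at most $k|R|+O(1)$. If the system is chosen at random, we
only ask this of the expected length, for each fixed $R$.

\begin{theorem}\label{thm:lb}
Fix $\epsilon>0$, and let $T\ge\lg n$ and $1\le d\le\lg n$ be integers.
Every key system with time $T$ and overhead at most $(1-\epsilon)d$ has
storage $\Omega(L^{1+1/d})$. The implied constant depends only on
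$\epsilon$.
\end{theorem}

The proof only uses sets $R$ that are sampled uniformly, so the bound
also holds on average. For polylogarithmic $T$, the exponent is exact:

\begin{theorem}\label{thm:exact}
Fix an integer $d\ge1$ and $\epsilon>0$. There is a randomized key
system with time $O(\lg n)$, overhead $d-1+\epsilon$, and storage
$O(\lg^{1+1/d}n)$.
\end{theorem}

For a non-integer constant $k>0$, apply both theorems with
$d=\lceil k\rceil$. The optimal storage for overhead $k$ and
polylogarithmic time is then $\lg^{1+1/\lceil k\rceil}n$, up to a factor
of $O((\lg\lg n)^2)$.

\subsection{Tradeoffs and limits}

Theorem~\ref{thm:lb} gets weaker as $T$ grows, and this is unavoidable.
The following scheme combines the layering of \cite{lsd} with one-way
chains of the kind used in \cite{gst,ai,hll}.

\begin{theorem}\label{thm:worst}
For $\lg^2 n\le T\le n$ and any integer $d\ge1$, there is a key system
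with time $T$ and storage $O(\lg n+dL^{1+1/d})$, in which every nonempty
$R$ is revoked with at most $(2d+2)|R|$ ciphertexts.
\end{theorem}

Two points of the tradeoff with $O(\lg n)$ keys deserve mention. For
constant overhead, take $\lg T=(\lg n)^{1/(d+1)}$. This replaces the
time $n^\epsilon$ of \cite{gst} by $2^{(\lg n)^\epsilon}$, and
Theorem~\ref{thm:lb} shows that every constant overhead requires time
$2^{(\lg n)^{\Omega(1)}}$. For polylogarithmic time, take
$T=\lg^2n$ and $d=\lceil\lg\lg n\rceil$. This gives overhead
$O(\lg\lg n)$, while Theorem~\ref{thm:lb} with $d=\lceil 2k\rceil$ shows
that $k=\Omega(\lg\lg n/\lg\lg\lg n)$ is needed.

We do not close this last gap. Also, if the length must be bounded in
the worst case, our results give the exponent only as $1+\Theta(1/k)$.
Finally, the lower bound is a statement about the model. It covers the
hash-based schemes cited above, derivation patterns with several inputs
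(see \cite{aki} for a general treatment of key derivation), and
polynomial key assignments such as Blom's \cite{blom}. It does not cover
nonlinear operations other than hashing, or schemes that publish
long-lived key material, such as the one-time scheme of Naor and Pinkas
\cite{naorpinkas}.

\section{Key Systems and Covers}\label{sec:model}

Let $e_1,\dots,e_N$ be the standard basis of $\mathbb{F}^N$, for a large
field $\mathbb F$. Each $e_j$ stands for a random field element, and a
vector stands for the corresponding linear combination. We call vectors
\emph{keys}. Some of the indices are \emph{gates}. A gate $g$ has an
input space $\In(g)\subseteq\mathrm{span}(e_1,\dots,e_{g-1})$, and $e_g$
is the hash of the name $g$ together with a basis of $\In(g)$. The other
$e_j$ are coins of the center. For a set $G$ of indices, $e(G)$ denotes
the span of $\{e_g: g\in G\}$.

For a subspace $F$, let $G(F)$ be the set of gates $g$ with
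$\In(g)\subseteq F$. We call $F$ \emph{closed} if $e(G(F))\subseteq F$.
The smallest closed subspace containing $Z$ is written $\cl(Z)$. It is
what one can compute from $Z$, using at most $N$ hash calls. For a
subspace $Z$ we have
\begin{equation}\label{eq:closure}
 \cl(Z)=Z+e(G(\cl(Z))),
\end{equation}
since the right side is closed and lies between $Z$ and $\cl(Z)$.

A \emph{key system} gives each receiver $u\in[n]$ a subspace $K_u$. Its
\emph{storage} is $s=\max_u\dim K_u$. Define
\[
 G_u^0=\emptyset,\qquad A_u^j=K_u+e(G_u^j),\qquad G_u^{j+1}=G(A_u^j).
\]
Thus $A_u^j$ is what $u$ can compute in $j$ rounds of hashing. In a
system with \emph{time} $T$, receiver $u$ \emph{derives} the keys in
$A_u=A_u^T$, and we write $G_u=G_u^T$. Counting rounds instead of calls
only strengthens the lower bound. Our upper bounds count calls.

A key is \emph{safe} for $R$ if it lies outside
$\cl(\sum_{x\in R}K_x)$. A \emph{cover} for $R$ puts weights $w_v\ge0$
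on finitely many safe keys, such that $\sum_{v\in A_u}w_v\ge1$ for every
$u\notin R$. Its \emph{length} is $\sum_v w_v$. The overhead of a system
is defined in terms of this length.

The covers of \cite{nnl} have weights $0$ and $1$. Fractional weights
account for all other ways of encoding the session key, such as the
erasure codes of Kumar, Rajagopalan and Sahai \cite{krs}. To see this,
suppose each key $v$ from some finite set yields an independent random
pad $y_v$ for the current session (the hash of $v$ and a nonce). Let the
session key $S$ be uniform on $\lambda$ bits and independent of the
pads, and let the broadcast $C$ depend on $S$ and the pads in any way.

\begin{lemma}
Suppose that $S$ is independent of the pair $(C,U)$, where $U$ lists the
pads of the unsafe keys. Suppose also that each $u\notin R$ can recover
$S$ from $C$ and the pads of the keys in $A_u$. Then $R$ has a cover of
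length at most $\Ent(C)/\lambda$.
\end{lemma}

\begin{proof}
Order the safe keys, and let
$\lambda w_v=\MI(y_v;C\mid S,U,y_{<v})$. By the chain rule, the length
is at most $\Ent(C)/\lambda$. Let $Y$ list the safe pads of a receiver
$u\notin R$. Then
$\lambda=\MI(S;Y\mid C,U)\le \MI(C;Y\mid S,U)$. Expand the right side by
the chain rule. Since the pads are independent, conditioning on more of
them can only increase each term, so the sum is at most
$\lambda\sum_{v\in A_u}w_v$.
\end{proof}

We need some notation for elimination. For $v\ne0$, let $\lead(v)$ be
the largest index at which $v$ is nonzero. For a subspace $Z$, let
$\lead(Z)$ be the set of leads of its nonzero vectors, so that
$|\lead(Z)|=\dim Z$. If $v\notin Z$, then adding $v$ to $Z$ creates
exactly one new lead. We call it $\lead_Z(v)$, and note that
$\lead_Z(v)\le\lead(v)$. Define
\[
 P_u^j=\lead(A_u^j)\setminus G_u^j,\qquad P_u=P_u^T,\qquad
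 J(F)=\lead(F)\setminus G(F)\quad\text{for closed }F.
\]
We have $|P_u^j|\le s$, and one should think of $P_u$ as the indices
that $u$ pays for with storage. By \eqref{eq:closure},
$|J(\cl(Z))|\le\dim Z$ for every subspace $Z$.

\section{What a Random Coalition Learns}

Let $z_1,z_2,\dots$ and $u$ be independent uniform receivers, and let
$F_m=\cl(K_{z_1}+\dots+K_{z_m})$. We want to measure how much of the
storage of $u$ is exposed when a coalition grows. For closed subspaces
$F'\subseteq F$, define
\begin{align*}
 B_u(F)&=\bigl(\lead(A_u\cap F)\cap G_u\bigr)\setminus G(F),\\
 \kappa_u(F',F)&=\bigl|\bigl(P_u\cap\lead(A_u\cap F)\bigr)\setminus
   \lead(A_u\cap F')\bigr|+|B_u(F)|.
\end{align*}
The first term of $\kappa_u$ counts stored indices that are exposed by
$F$ but not by $F'$. It clearly telescopes. The set $B_u(F)$ consists of
gates that $u$ can evaluate and the coalition cannot, although the
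coalition knows something about their outputs. The next lemma says that,
on average, these gates are also paid for by somebody's storage.

\begin{lemma}\label{lem:exposure}
There are a nondecreasing function $\varphi$ with values in $[0,2s]$,
and a function $\xi\ge0$ with $\sum_{m\ge1}\xi(m)/m\le s$, such that for
all $1\le m'<m$,
\[
 \E\,\kappa_u(F_{m'},F_m)\le\varphi(m)-\varphi(m')+\xi(m)
   +\frac{sm'}{m-m'}.
\]
\end{lemma}

\begin{proof}
Write $E_u=e(G_u)$. For closed $F$, let
\[
 \alpha_u(F)=\dim\bigl((A_u\cap F)+E_u\bigr)-\dim E_u,\qquad
 \xi_u(F)=\dim(E_u\cap F)-|G_u\cap G(F)|.
\]
The first quantity lies in $[0,s]$ and is monotone in $F$, and the
second is nonnegative. We take
$\varphi(m)=\E[\alpha_u(F_m)+|P_u\cap\lead(A_u\cap F_m)|]$ and
$\xi(m)=\E\,\xi_u(F_m)$.

We first prove the bound on $\kappa_u$. Let $F'=F_{m'}$ and $F=F_m$, and
consider the subspace $Z=(A_u\cap F')+e(G_u\cap G(F))$ of $A_u\cap F$.
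By taking quotients modulo $E_u$, we get
\[
 \dim(A_u\cap F)=\alpha_u(F)+\xi_u(F)+|G_u\cap G(F)|,\qquad
 \dim Z\ge\alpha_u(F')+|G_u\cap G(F)|.
\]
So at most $\alpha_u(F)-\alpha_u(F')+\xi_u(F)$ elements of $B_u(F)$ lie
outside $\lead(Z)$. It suffices to show that $B^*=B_u(F)\cap\lead(Z)$
has expected size at most $sm'/(m-m')$.

For this we use symmetry. For $m'<a\le m+1$, let $F^a$ be the closure of
the keys of $z_1,\dots,z_{m+1}$ with $z_a$ left out. Let $B^*_a$ be the
set $B^*$ for the receiver $z_a$ and the pair $(F',F^a)$. Each $B^*_a$
is distributed like $B^*$. A gate $g\in B_a^*$ lies in $G_{z_a}$, and in
no other $G_{z_b}$, because $G_{z_b}\subseteq G(F^a)$. In particular,
the sets $B^*_a$ are disjoint. Let $\pi$ be the projection that zeroes
the coordinates in
\[
 G(F')\ \cup\ \bigcup_{m'<b\le m+1}\bigl(G_{z_b}\cap G(F^b)\bigr).
\]
Our gate $g$ is not among these coordinates. It is the lead of some
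$v+v'$ with $v\in F'$ and $\pi v'=0$, so it is also the lead of $\pi v$.
Hence $\sum_a|B^*_a|\le\dim\pi(F')$, which is at most $sm'$ by
\eqref{eq:closure}. There are more than $m-m'$ values of $a$, and the
bound on $\E|B^*|$ follows.

It remains to bound $\xi$. Let $j(m)=\E|J(F_m)|$. Take $u=z_{m+1}$ and
$G'=G(F_{m+1})$, and let a bar denote the image modulo $e(G')$. By
\eqref{eq:closure}, $\bar F_{m+1}$ is the sum of
$\bar K_{z_1},\dots,\bar K_{z_{m+1}}$, and $\bar F_m$ is the sum of the
first $m$ of them. The dimension of $\bar F_{m+1}$ is $|J(F_{m+1})|$.
Suppose we leave out one summand at a time, and record the loss in
dimension. These $m+1$ losses add up to at most the total dimension. By
symmetry,
\[
 \E\dim\bar F_m\ \ge\ \frac{m}{m+1}\,j(m+1).
\]
On the other hand, $F_m\cap e(G')$ contains
$(F_m\cap E_u)+e(G(F_m))$, which has dimension $|G(F_m)|+\xi_u(F_m)$.
Thus $\dim\bar F_m\le|J(F_m)|-\xi_u(F_m)$. Together, these give
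\[
 \frac{\xi(m)}{m}\le\frac{j(m)}{m}-\frac{j(m+1)}{m+1},
\]
and the sum over $m$ is at most $j(1)\le s$.
\end{proof}

\section{Tracing a Key Back to Storage}

In this section and the next, we assume that $T$ is larger than a
suitable constant and that $s\le T^2$. If $s>T^2$, then $s>L^2$ and
Theorem~\ref{thm:lb} holds already.

Let $\Omega$ be a closed subspace. For each gate $g\notin G(\Omega)$,
fix a vector $p(g)\in\In(g)\setminus\Omega$, by a rule that depends only
on $\Omega$. The \emph{trail} of a key $v_0\notin\Omega$ is the sequence
defined by
\[
 v_{j+1}=p(\lead_\Omega(v_j)),
\]
which continues as long as $\lead_\Omega(v_j)$ is a gate. This is well
defined because $G(\Omega)\subseteq\lead(\Omega)$. Observe that
$\lead(v_{j+1})<\lead_\Omega(v_j)\le\lead(v_j)$.

Given a set $\Sigma$ of keys outside $\Omega$, start one trail from each
$v\in\Sigma$, and one from $p(g)$ for each gate $g\in J(\Omega)$. Let
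$C(\Omega,\Sigma)$ consist of the first $T^5$ keys of each of these
trails. Then
\begin{equation}\label{eq:cand}
 |C(\Omega,\Sigma)|\le T^5\bigl(|\Sigma|+|J(\Omega)|\bigr).
\end{equation}
This one short list serves all receivers at once:

\begin{lemma}\label{lem:trail}
Let $F\supseteq\Omega$ be closed, and let $u$ be a receiver with
$|B_u(F)|\le T$. If $\Sigma$ contains a key of $A_u\cap F$, then there
is a key $c\in C(\Omega,\Sigma)$ in $(A_u\cap F)\setminus\Omega$ such
that $\lead_{A_u\cap\Omega}(c)\in P_u\cup B_u(F)$.
\end{lemma}

\begin{proof}
Call a gate \emph{open} if it lies in
$(G_u\cap G(F))\setminus G(\Omega)$. For an open gate $g$, we have
$p(g)\in(A_u\cap F)\setminus\Omega$. If some open gate lies in
$\lead(\Omega)$, let $g$ be the smallest one and put $v_0=p(g)$.
Otherwise, let $v_0$ be a key of $\Sigma\cap A_u\cap F$. In both cases
the trail of $v_0$ is one of our trails, and
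\begin{equation}\label{eq:star}
 \text{no open gate } g\le\lead(v_0) \text{ lies in }\lead(\Omega).
\end{equation}
Follow this trail up to the first key $c=v_b$ for which
$\lead_\Omega(c)$ is not an open gate. All of $v_0,\dots,v_b$ lie in
$(A_u\cap F)\setminus\Omega$.

Let $g=\lead_{A_u\cap\Omega}(c)$, so that $g\le\lead(v_0)$. This index
is not in $G_u\cap G(\Omega)$, since then $e_g$ would lie in
$A_u\cap\Omega$ and $g$ would not be a new lead. It belongs to
$\lead(\Omega)\cup\{\lead_\Omega(c)\}$, so it is not open, by
\eqref{eq:star} and the choice of $c$. Thus $g\notin G_u\cap G(F)$. As
$g\in\lead(A_u\cap F)$, we conclude that $g\in P_u\cup B_u(F)$.

We must still show that $b<T^5$. Consider a step $j<b$, and let
$\delta\le T$ be the least number with $v_j\in A_u^\delta$; call it the
depth of $v_j$. Zero the coordinates of $v_j$ that lie in
$G_u^\delta\cap G(\Omega)$. The result is congruent to $v_j$ modulo
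$\Omega$, and lies in $A_u^\delta\cap F$. Let $a_j$ be its lead. Then
$\lead_\Omega(v_j)\le a_j\le\lead(v_j)$, so the indices $a_j$ are
strictly decreasing. There are two cases.

In the first case, $a_j\in P_u^\delta\cup B_u(F)$. Over all values of
$\delta$, there are at most $s(T+1)+T$ such indices, and so at most this
many such steps. In the second case, $a_j$ is an open gate in
$G_u^\delta$. By \eqref{eq:star} it is not in $\lead(\Omega)$, so
$\lead_\Omega(v_j)=a_j$. Then $v_{j+1}\in\In(a_j)\subseteq
A_u^{\delta-1}$, and the depth drops. This can happen at most $T$ times
in a row. Altogether, $b<(s+1)(T+1)^2\le T^5$.
\end{proof}

\section{Lower Bound for Receiver Storage}

Fix a deterministic key system, and a shortest cover for each set $R$.
Let $\beta=T^4$ and $h=\lfloor\log_\beta n\rfloor$; note that $h\le T$.
A \emph{scale} will be a factor of $\beta$ in the size of a coalition.
For each $a\ge1$, choose an integer $\nu_a\in[2\beta^a,4\beta^a)$ that
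minimizes $\xi$ on this range. The ranges are disjoint, and
$\sum 1/m\ge\frac12$ on each of them, so Lemma~\ref{lem:exposure} gives
\begin{equation}\label{eq:xi}
 \sum_a\xi(\nu_a)\le2s.
\end{equation}

For a scale $i\ge1$, let $r=\beta^i$ and $r_0=r/\beta$. The hard
distribution draws $X=(x_1,\dots,x_r)$ uniformly from $[n]^r$,
independently of the sequence $z_1,z_2,\dots$, and revokes
\[
 R(X)=\{z_1,\dots,z_{r_0}\}\cup\{x_1,\dots,x_r\}.
\]
Let $\rho_i$ be the expected length of its cover, divided by $r$. For
$D\ge1$, put
\[
 m_D=\nu_{i+D}-r+1,\qquad
 \bar\kappa(i,D)=\E\,\kappa_u(F_{r_0},F_{\nu_{i+D}}).
\]
The numbers $m_D$ increase with $D$, and $m_D-r_0\ge\beta^{i+D}$. The
main step is to show that a window of scales, if wide enough, must carry
weight almost $r$.

\begin{lemma}\label{lem:window}
Suppose $\rho_i\le T$. Let $1\le D\le D'\le h-i$ and $1\le M\le T$ be
integers. The expected weight that the cover for $R(X)$ puts on
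$F_{m_{D'}}\setminus F_{m_D}$ is at least
\[
 r\left(1-\frac2T-\frac{3\bar\kappa(i,D)}{M}-\frac{9M}{D'}\right).
\]
\end{lemma}

We prove this in the next two subsections.

\subsection{The Experiment}

Draw a secret tuple $Y=(y_1,\dots,y_r)$ uniformly from $[n]^r$,
independently of the $z$'s. For each $t\in[r]$, let $F^{(t)}$ be the
closure of the keys of $z_1,\dots,z_{m_D}$ and of all $y_{t'}$ with
$t'\ne t$. This coalition consists of $\nu_{i+D}$ uniform samples,
independent of $y_t$. Hence $\kappa_t=\kappa_{y_t}(F_{r_0},F^{(t)})$ has
expectation $\bar\kappa=\bar\kappa(i,D)$.

We publish information about $Y$ in rounds $j=0,\dots,M-1$. The public
record before round $j$ is called $\Pi_j$, and $\Pi_0$ is
$(z_1,\dots,z_{m_{D'}})$. Let $\Omega_j$ be the closure of $F_{r_0}$
together with the keys published in step 3 of the earlier rounds. Round
$j$ has the following steps:

\begin{enumerate}
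\item Draw and publish a \emph{decoy} $X_j$ from the conditional
  distribution of $Y$ given $\Pi_j$, using fresh randomness. Let $w$ be
  the cover for $R(X_j)$.

\item Draw and publish a set $\Sigma_j$, which contains each key $v$
  independently with probability $\min(1,Tw_v)$.

\item Say that $t$ \emph{advances} if $\kappa_t\le T$ and $\Sigma_j$
  meets $A_{y_t}\cap F^{(t)}$. For each such $t$, apply
  Lemma~\ref{lem:trail} to $\Omega_j$, $\Sigma_j$, $F^{(t)}$ and $y_t$,
  obtaining a key $c_t$. Publish the set of these keys, without saying
  which $t$ they came from.
\end{enumerate}

We check by induction that Lemma~\ref{lem:trail} applies. Every key
published in step 3 lies in $A_{y_{t'}}\cap F^{(t')}$ for some $t'$. It
therefore lies in $F^{(t)}$ for every $t$, so
$\Omega_j\subseteq F^{(t)}$. Next, the pair $(X_j,\Pi_j)$ has the same
distribution as $(Y,\Pi_j)$. Each previously published key is derived by
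a member of $Y$, so it is also derived by a member of $X_j$. Hence the
coalition $R(X_j)$ can compute all of $\Omega_j$. The keys of $\Sigma_j$
are safe for this coalition, so they lie outside $\Omega_j$.

The same equality of distributions shows that $X_j$ is uniform and
independent of the $z$'s. In every round, then, $w$ is a cover for the
hard distribution.

\subsection{Analysis}

We first show that little is revealed. We have
$\E|\Sigma_j|\le T\rho_ir\le T^2r$, and
$|J(\Omega_j)|\le sr_0+Mr\le T^2r$. By \eqref{eq:cand}, the list
$C=C(\Omega_j,\Sigma_j)$ has expected size at most $2T^7r$. This list is
determined by public data, and step 3 selects at most $r$ of its
elements. The number of ways to do so is at most
$\binom{|C|+r}{r}\le(e(|C|/r+1))^r$. By concavity of the logarithm, step
3 reveals at most $8r\lg T$ bits in expectation. Steps 1 and 2 reveal
nothing about $Y$ beyond $\Pi_j$. Since the $y_t$ are independent, in
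every round we have
\begin{equation}\label{eq:info}
 \frac1r\sum_t \MI(y_t\,;X_j,\Pi_0)\le\frac1r\,\MI(Y;\Pi_j)\le 8M\lg T.
\end{equation}

Consider the weight that $w$ puts on the keys derived by $y_t$. Call $t$
\emph{early} in round $j$ if $w$ has weight at least $1/T$ on
$A_{y_t}\cap F^{(t)}$. Call $t$ \emph{late} if $w$ has weight at least
$1/T$ on $A_{y_t}\setminus F_{m_{D'}}$, or if $y_t\in R(X_j)$.

\paragraph{Early indices.}
Whenever $t$ advances, the set $\lead(A_{y_t}\cap\Omega_j)$ gains an
element of $P_{y_t}\cup B_{y_t}(F^{(t)})$. This element belongs to
$\lead(A_{y_t}\cap F^{(t)})$ and not to $\lead(A_{y_t}\cap F_{r_0})$, so
it is counted by $\kappa_t$. Thus $t$ advances in at most $\kappa_t$
rounds. If $t$ is early and $\kappa_t\le T$, then it advances with
probability at least $1-1/e>1/2$ over the choice of $\Sigma_j$. Also,
$\Pr[\kappa_t>T]\le\bar\kappa/T\le\bar\kappa/M$. Summing over the
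rounds, we get
\[
 \sum_{j<M}\Pr[t\text{ is early in round }j]\le3\bar\kappa.
\]
We now fix a round $j$ in which the expected fraction of early indices
is at most $3\bar\kappa/M$.

\paragraph{Late indices.}
Suppose for a moment that $y_t$ were independent of $(X_j,\Pi_0)$.
Condition on $X_j$ and $z_1,\dots,z_{r_0}$, which determine $w$, and
consider a key $v$ that is derived by a fraction $q$ of all receivers.
For $v$ to lie in $A_{y_t}\setminus F_{m_{D'}}$, it must be derived by
$y_t$ and by none of $z_{r_0+1},\dots,z_{m_{D'}}$. This has probability
\[
 q(1-q)^{m_{D'}-r_0}\le\frac{1}{m_{D'}-r_0}\le\beta^{-i-D'}.
\]
So the expected weight on $A_{y_t}\setminus F_{m_{D'}}$ would be at most
$T\beta^{-D'}$. Moreover, $y_t\in R(X_j)$ would have probability at most
$2r/n\le2\beta^{-D'}$. By Markov's inequality, $t$ would be late with
probability at most $(T^2+2)\beta^{-D'}\le T^{-D'}$.

Now we account for the dependence. If an event has probability $p$ under
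the joint distribution of two variables, and at most $p_0$ under the
product of their marginals, then $p\lg(1/p_0)$ exceeds their mutual
information by at most $1$. This is the data processing inequality,
applied to the indicator of the event. By \eqref{eq:info}, the expected
fraction of late indices is at most
$(8M\lg T+1)/(D'\lg T)\le9M/D'$.

\paragraph{The remaining indices.}
Let $t$ be neither early nor late. Then $y_t$ is not revoked, so $w$ has
weight at least $1$ on $A_{y_t}$. At least $1-2/T$ of this weight is on
$(A_{y_t}\cap F_{m_{D'}})\setminus F^{(t)}$. These sets are contained in
$F_{m_{D'}}\setminus F_{m_D}$. They are also disjoint for different $t$,
because $A_{y_{t'}}\subseteq F^{(t)}$ when $t'\ne t$. Adding up their
weights proves Lemma~\ref{lem:window}. \qed

\subsection{Adding Up the Windows}

We can now prove Theorem~\ref{thm:lb}. We may assume that $\epsilon<1$
and that $n$ is large. Let $Q=\lceil36/\epsilon\rceil$. If $h<2Q$, then
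$L=O(Q)$ and the trivial bound $s\ge1$ suffices. Otherwise, let
\[
 \mu=\bigl\lfloor(h/2Q)^{1/d}\bigr\rfloor\ge1,\qquad
 D_\ell=Q\mu^\ell\quad(0\le\ell\le d).
\]
Let $i$ be uniform among the integers in $(h/4,h/2]$. There are at least
$h/8$ of them, and each satisfies $D_d\le h-i$.

For $\ell=1,\dots,d$, apply Lemma~\ref{lem:window} with $D=D_{\ell-1}$,
$D'=D_\ell$ and $M=\mu^\ell$. The $d$ windows are disjoint, and the
distribution of the cover is the same each time. Since
$9M/D'\le\epsilon/4$, we obtain
\begin{equation}\label{eq:sum}
 \rho_i\ \ge\ \sum_{\ell=1}^d\left(1-\frac2T-\frac\epsilon4
   -\frac{3\bar\kappa(i,D_{\ell-1})}{\mu^\ell}\right).
\end{equation}
The lemma assumed $\rho_i\le T$, but otherwise \eqref{eq:sum} is
trivial, as $d\le T$.

It remains to average $\bar\kappa$. By Lemma~\ref{lem:exposure},
\[
 \bar\kappa(i,D)\le\varphi(\beta^{i+D+1})-\varphi(\beta^{i-1})
   +\xi(\nu_{i+D})+o(1).
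\]
When we sum over $i$, each increment of $\varphi$ is counted at most
$D+2$ times. Together with \eqref{eq:xi}, this gives
\[
 \E_i\,\bar\kappa(i,D)\le\frac8h\bigl(2s(D+2)+2s\bigr)+o(1)
   \le\frac{64sD}{h}+o(1).
\]
Substituting in \eqref{eq:sum},
\[
 \E_i\,\rho_i\ \ge\ d\left(1-\frac\epsilon4-\frac{192\,Qs}{h\mu}
   -o(1)\right).
\]
This holds for every deterministic system with storage at most $s$, so
it holds in expectation for a randomized one. On the other hand,
$|R(X)|\le(1+o(1))r$, and $r$ grows with $n$. The assumed overhead
therefore gives $\E_i\,\rho_i\le d(1-\epsilon+o(1))$. We conclude that
$s\ge\epsilon h\mu/(384Q)$. Finally, $h\ge L/8$ and
$\mu\ge L^{1/d}/(32Q)$, so $s=\Omega(L^{1+1/d})$. \qed

\section{Upper Bounds for Receiver Storage}

Assume that $n=2^H$, and place the receivers at the leaves of a complete
binary tree. In both schemes, every gate has a single key as input and
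receivers store only basis keys. A coalition can then compute exactly
those basis keys that one of its members can, and the hash can be
replaced by a pseudorandom function, as in \cite{nnl}.

Both schemes apply the layering of Halevy and Shamir \cite{lsd} to every
root-to-leaf path. Given $h$ and $d$, let $q=\lceil h^{1/d}\rceil$. For
$0\le j<h$, let $o(j)$ be the largest integer $o\le d-1$ such that $q^o$
divides $j$. Let $\nxt(j)$ be the first multiple of $q^{o(j)+1}$ after
$j$, or $h$ if that is smaller. Each application of $\nxt$ raises $o$ or
reaches $h$. So $d$ applications lead from any $j$ to $h$, and $d-1$
suffice if $j$ is a positive multiple of $q$. Furthermore,
\begin{equation}\label{eq:hops}
 \sum_{j<h}(\nxt(j)-j)\le\sum_{o<d}\Bigl(\frac{h}{q^o}+1\Bigr)
   \min(h,q^{o+1})=O(dh^{1+1/d}).
\end{equation}

\subsection{The Worst-Case Tradeoff}

We prove Theorem~\ref{thm:worst}. Let $b=\lfloor\lg(T/H)\rfloor$ and
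$h=\lceil H/b\rceil=O(L)$. Add dummy receivers so that the tree has
depth $hb$. Call a depth \emph{major} if it is a multiple of $b$. The
\emph{reach} of a node at the major depth $jb$ is the depth
$b\cdot\nxt(j)$. The reach of any other node is the next major depth.

For an internal node $a$, form a tree rooted at $a$ from its descendants
at major depths, down to its reach. This tree has degree at most $2^b$.
Each node $c\ne a$ in it gets a key $\mathrm{left}(a,c)$. If $c$ is the
first child of $a$, this key is a fresh coin. Otherwise, it is the hash
of $\mathrm{left}(a,c')$, where $c'$ is the sibling immediately to the
left of $c$, or the parent of $c$ if there is no such sibling. A
receiver under $a$ stores $\mathrm{left}(a,c)$ for every $c$ that is the
immediate right sibling of a node on its own path.

From such a key, one can compute the keys of $c$, of its later siblings,
and of all their descendants. Thus $\mathrm{left}(a,c)$ is known exactly
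to the receivers that lie under $a$ and strictly to the left of the
subtree of $c$. They derive it with at most $h2^b\le T$ hash calls. We
define the keys $\mathrm{right}(a,c)$ symmetrically. A receiver stores
at most two keys for each ancestor at a non-major depth, and at most
$2(\nxt(j)-j)$ for its ancestor at depth $jb$. By \eqref{eq:hops}, the
storage is $O(\lg n+dL^{1+1/d})$.

Let $x$ be a leaf under a node $a$. The leaves under $a$ to the left of
$x$ are covered by the keys
$\mathrm{left}(a,c_1),\mathrm{left}(c_1,c_2),\dots$, where each $c_j$ is
the ancestor of $x$ at the reach of the previous node. There are at most
$d+1$ of these keys, and no other leaf knows any of them. Now split the
gap between each two consecutive revoked leaves at their lowest common
ancestor. Each half has the form just described, or its mirror image,
and so do the two outer gaps. This gives $2|R|$ pieces, and at most
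$(2d+2)|R|$ ciphertexts. \qed

\subsection{The Optimal Exponent}

We prove Theorem~\ref{thm:exact}. For a random placement of the
receivers, the layered scheme spends about $d$ ciphertexts on the path
to each revoked leaf. We make the first of them almost free, by using
the erasure coding idea of \cite{krs}.

Use the layering with $h=H$, and place the receivers by a uniformly
random permutation. Call a depth \emph{special} if it is a positive
multiple of $q$ below $H$, or equal to $H$. There are three kinds of
keys:

\begin{enumerate}
\item Every node has a fresh key, stored by all leaves below it.

\item A node $a$ at a special depth $p<H$ has the subset difference keys
  of \cite{nnl}, down to depth $\nxt(p)$. That is, $\mathrm{diff}(a,a)$
  is a fresh coin, and $\mathrm{diff}(a,c)$ is the hash of the key for
  the parent of $c$. A receiver under $a$ stores the keys of the
  siblings of the nodes on its path. Then $\mathrm{diff}(a,c)$ is known
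  exactly to the receivers that are under $a$ and not under $c$.

\item For each power of two $\rho\le n$, let $p$ be the least special
  depth with $2^p\ge\rho H^2$, or $H$ if there is none. Call the nodes
  at depth $p$ \emph{blocks}. Let $W=\lceil\epsilon\rho\rceil+1$, and
  let $m=Cq$ for a large constant $C=C(\epsilon)$. Choose independent
  random functions $f_1,\dots,f_m$ from the blocks to $[W]$. Each pair
  $(j,c)\in[m]\times[W]$ has a fresh key, stored by the receivers whose
  block is mapped to $c$ by $f_j$.
\end{enumerate}

The time is at most $H$. By \eqref{eq:hops}, the storage is
$O(Hq)=O(\lg^{1+1/d}n)$.

To revoke a set of size $r$, take the power of two with $r\le\rho<2r$.
Call a block \emph{dirty} if it contains a revoked receiver, and
\emph{clean} otherwise. A dirty block with one revoked receiver is
covered by at most $d-1$ keys of the second kind. Any other dirty block
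is covered by keys of the first kind, at most $H$ for each of its
revoked receivers. A given revoked receiver shares its block with
another one with probability at most $1/H^2$. So the dirty blocks cost
at most $(d-1+1/H)r$ in expectation.

Now fix the placement, and let $r'\le\rho$ be the number of dirty
blocks. Each key $(j,c)$ is safe with probability
$\gamma=(1-1/W)^{r'}\ge4^{-1/\epsilon}$. Give every safe key $(j,c)$ the
weight $2/(\gamma m)$. The expected total weight is
$2W\le4\epsilon r+4$. The number of safe keys held by a clean block is
binomial with mean $\gamma m$, so the block is covered except with
probability $e^{-\gamma m/8}$. If it is not covered, we add its key of
the first kind. There are at most $2^{q+1}H^2r$ blocks, and $q\ge\lg H$
for large $n$. For large enough $C$, these additions therefore cost at
most $\epsilon r$ in expectation.

The expected length is at most $(d-1+5\epsilon+1/H)r+4$, and rescaling
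$\epsilon$ gives the theorem. For long enough session keys, the
fractional weights can be realized directly. Split the session key into
$\lceil\gamma m/2\rceil$ symbols, and let each safe key $(j,c)$ encrypt
a different symbol of their Reed--Solomon encoding. \qed

\begin{thebibliography}{99}
\small

\bibitem{alwz} R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang. Improved
bounds for the sunflower lemma. In \emph{STOC}, 2020.

\bibitem{ai} N.~Attrapadung and H.~Imai. Graph-decomposition-based
frameworks for subset-cover broadcast encryption and efficient
instantiations. In \emph{ASIACRYPT}, 2005.

\bibitem{aki} N.~Attrapadung, K.~Kobara, and H.~Imai. Sequential key
derivation patterns for broadcast encryption and key predistribution
schemes. In \emph{ASIACRYPT}, 2003.

\bibitem{austrin} P.~Austrin and G.~Kreitz. Lower bounds for subset
cover based broadcast encryption. In \emph{AFRICACRYPT}, 2008.

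\bibitem{blom} R.~Blom. An optimal class of symmetric key generation
systems. In \emph{EUROCRYPT}, 1984.

\bibitem{bgw} D.~Boneh, C.~Gentry, and B.~Waters. Collusion resistant
broadcast encryption with short ciphertexts and private keys. In
\emph{CRYPTO}, 2005.

\bibitem{linicrypt} B.~Carmer and M.~Rosulek. Linicrypt: a model for
practical cryptography. In \emph{CRYPTO}, 2016.

\bibitem{ddpw} D.~Dolev, C.~Dwork, N.~Pippenger, and A.~Wigderson.
Superconcentrators, generalizers and generalized connectors with limited
depth. In \emph{STOC}, 1983.

\bibitem{fiatnaor} A.~Fiat and M.~Naor. Broadcast encryption. In
\emph{CRYPTO}, 1993.

\bibitem{fkk} C.~Freitag, J.~Katz, and N.~Klein. Symmetric-key broadcast
encryption: the multi-sender case. In \emph{CSCML}, 2017.

\bibitem{gst} M.~T. Goodrich, J.~Z. Sun, and R.~Tamassia. Efficient
tree-based revocation in groups of low-state devices. In \emph{CRYPTO},
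2004.

\bibitem{lsd} D.~Halevy and A.~Shamir. The LSD broadcast encryption
scheme. In \emph{CRYPTO}, 2002.

\bibitem{hll} J.~Y. Hwang, D.~H. Lee, and J.~Lim. Generic transformation
for scalable broadcast encryption schemes. In \emph{CRYPTO}, 2005.

\bibitem{krs} R.~Kumar, S.~Rajagopalan, and A.~Sahai. Coding
constructions for blacklisting problems without computational
assumptions. In \emph{CRYPTO}, 1999.

\bibitem{lubystaddon} M.~Luby and J.~Staddon. Combinatorial bounds for
broadcast encryption. In \emph{EUROCRYPT}, 1998.

\bibitem{nnl} D.~Naor, M.~Naor, and J.~Lotspiech. Revocation and tracing
schemes for stateless receivers. In \emph{CRYPTO}, 2001.

\bibitem{naorpinkas} M.~Naor and B.~Pinkas. Efficient trace and revoke
schemes. In \emph{Financial Cryptography}, 2000.

\bibitem{rao} A.~Rao. Coding for sunflowers. \emph{Discrete Analysis},
2020.

\bibitem{tao} T.~Tao. The sunflower lemma via Shannon entropy. Blog
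post, 2020.

\end{thebibliography}

\end{document}
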